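\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}

\begin{document}

\title[Dispersion in a model convex domain]{A short proof of dispersion for the Schr\"odinger equation in a model convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Ivanovici's dispersive estimate, with its loss of $(h/t)^{1/4}$, for the semi-classical Schr\"odinger equation in the anisotropic Friedlander model, and of its optimality. Each reflected wave is reduced to an integral in one variable, whose phase is controlled by an elementary monotonicity property. Van der Corput's second derivative lemma then replaces the analysis of swallowtail integrals. The estimate is uniform in the distance from the source to the boundary.
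\end{abstract}
\maketitle

\section{Introduction}

Let $d\geq2$ and let $q$ be a positive definite quadratic form on $\R^{d-1}$. The Friedlander model of a strictly convex domain is the half-space $\Omega_d=\{(x,y):x>0,\ y\in\R^{d-1}\}$ with the operator $\Delta_F=\partial_x^2+\Delta_y+x\,q(\partial_y)$. For $h\in(0,1)$ and $a>0$, we study the solution to
\begin{equation}\label{scl}
ih\partial_tv_h-h^2\Delta_Fv_h=0,\qquad v_h|_{t=0}=\psi(h|D_y|)\delta_{x=a,y=0},\qquad v_h|_{x=0}=0,
\end{equation}
where $\psi$ is a frequency cut-off and $D=-i\partial$.

Without a boundary, a frequency localized solution decays like $h^{-d}(h/|t|)^{d/2}$ for small times \cite{BGT}. With a boundary, Strichartz estimates with losses were obtained in \cite{BSS}. Inside a convex domain, rays that are almost tangent to the boundary reflect many times and form caustics. Ivanovici, Lebeau and Planchon \cite{ILP1} showed that this costs $1/4$ in the decay exponent for waves, and Ivanovici \cite{Iva} proved the corresponding result for \eqref{scl}. Her proof writes the eigenfunctions as Airy integrals and applies stationary phase in the spectral and tangential variables. This leaves two-dimensional integrals with degenerate critical points, which require a long case by case study, modelled on \cite{ILP3}. The same scheme gives the one-dimensional estimate in \cite{Iva1D}. Our purpose is to prove the main theorem of \cite{Iva} without that study, in the following form.

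\begin{thm}\label{main}
Let $\psi\in C_0^\infty([\frac12,\frac32])$, $0\leq\psi\leq1$, and let $u=\psi(hD_t)v_h$. There exist $C>0$ and $T_0\in(0,1]$, depending only on $d,q,\psi$, such that the following hold for all $a>0$, $h\in(0,1)$ and $h<|t|\leq T_0$.
\begin{enumerate}
\item We have
\[
\|u(t)\|_{L^\infty(\Omega_d)}\leq\frac C{h^d}\Big(\frac h{|t|}\Big)^{\frac{d-1}2}\Big(\Big(\frac h{|t|}\Big)^{\frac12}+(h|t|)^{\frac14}\Big)\leq\frac{2C}{h^d}\Big(\frac h{|t|}\Big)^{\frac{d-1}2+\frac14}.
\]
\item If $\sqrt a\leq|t|\leq ah^{-1/3}$, then
\[
\|u(t)\|_{L^\infty(\Omega_d)}\leq C\,\frac{a^{1/4}}{h^d}\Big(\frac h{|t|}\Big)^{\frac{d-1}2+\frac14}.
\]
\item For every $c_0>0$ there are $a_0,c>0$, depending only on $c_0,d,q,\psi$, with the following property. Assume that $a\leq a_0$, that $\sqrt a\leq|t|\leq c\,ah^{-1/3}$, and that
\begin{equation}\label{res}
|t|\,q(\eta_*)^{1/2}=2N_*\sqrt a,\qquad\psi(|\eta_*|)\psi(|\eta_*|^2)\geq c_0
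\end{equation}
for some $\eta_*\in\R^{d-1}$ and some integer $N_*\geq1$. Then
\[
\|u(t)\|_{L^\infty(\Omega_d)}\geq c\,\frac{a^{1/4}}{h^d}\Big(\frac h{|t|}\Big)^{\frac{d-1}2+\frac14}.
\]
\end{enumerate}
If $\psi(r)\psi(r^2)\not\equiv0$, there are $c_0,C_*>0$ such that \eqref{res} can be satisfied for every $|t|\geq C_*\sqrt a$.
\end{thm}

The last assertion is immediate. For small $c_0$, the values of $q(\eta)^{1/2}$ on $\{\psi(|\eta|)\psi(|\eta|^2)\geq c_0\}$ contain an interval of some length $\delta>0$, and $C_*=2/\delta$ will do.

\begin{rmq}\label{rmqrange}
Condition \eqref{res} says that a ray leaving $x=a$ tangentially is back at that height at time $t$, after $N_*$ reflections. In the 2020 version of \cite{Iva}, saturation is stated for $|t|>\sqrt a$ and $|t|h^{1/3}\ll a$, without this condition. Taken literally, this cannot hold. It does not exclude $\psi=0$, and for $q(\eta)=|\eta|^2$ the lower bound is false on $\sqrt a<|t|\leq\frac54\sqrt a$, whatever $\psi$ is (see Remark \ref{rmqfalse}). The cut-off must therefore be non-degenerate, and $|t|>\sqrt a$ must be read up to a constant. With this reading, Theorem \ref{main} contains that statement. The restatement in \cite{Iva1D} also includes the borderline range $a\sim|t|h^{1/3}$, where we only prove the upper bound.
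\end{rmq}

The proof keeps the spectral variable and eliminates all the others. We localize it dyadically according to its distance from the turning point, and replace the Airy functions by their oscillating asymptotics. Non-degenerate stationary phase in the tangential frequency then leaves a one-dimensional integral. Up to a positive factor, the second derivative of its phase is monotone wherever it is small (Lemma \ref{lemmono}). This one fact controls all the caustics, and it also isolates the term that gives the lower bound.

Several ingredients come from earlier work. The Airy--Poisson formula is that of \cite{ILP2}. The spectral variable $\alpha$ and the separate treatment of modes below the height $(h|t|)^{1/2}$ are taken from \cite{Iva}, where the term $(h|t|)^{1/4}$ already appears. Our bound for those modes is a form of \cite[Lemma 3.5]{ILP1}. The closest precedent for the method is \cite{Iva1D}, where, for $d=1$ and $|t|\geq ah^{-1/3}$, the Airy factors are expanded and van der Corput's tests are applied to the spectral sum. We count reflections as in the classical proof of the second derivative test for exponential sums \cite{GK}. No estimate from these works is used as an input.

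We write $f\lesssim g$ for $f\leq Cg$, and $f\sim g$ for $f\lesssim g\lesssim f$. Constants may depend on $d,q,\psi$ and on the number of derivatives or integrations by parts. Large constants $C_0,C_1,C_2$ will be fixed in this order, and then $T_0$ will be taken small. We set $n=d-1$, $\langle s\rangle=1+|s|$ and $s_\pm=\max(\pm s,0)$. By complex conjugation we may assume $t>0$.

\section{The propagator: spectral sum and reflected waves}

\subsection{The spectral sum}
We use the following classical facts \cite[\S\S9.7--9.8]{DLMF}. One has $\Ai(-\omega)=M(\omega)\sin(L(\omega)/2)$, where $M>0$ and $L$ are smooth, $L$ increases from $0$ to $+\infty$, and $M^2L'=2/\pi$. As $\omega\to+\infty$,
\[
L(\omega)=\tfrac43\omega^{3/2}+r(\omega),\qquad r(\omega)=\tfrac\pi2+O(\omega^{-3/2}),\qquad M(\omega)=\pi^{-1/2}\omega^{-1/4}(1+O(\omega^{-3})),
\]
and these expansions may be differentiated. Moreover $|\Ai^{(j)}(s)|\lesssim\langle s\rangle^{j/2-1/4}\langle s_+\rangle^{-p}$ for all $j,p$.

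The zeros $-\omega_k$ of $\Ai$ are thus given by $L(\omega_k)=2\pi k$, $k\geq1$, and $\Ai'(-\omega_k)^2=L'(\omega_k)/2\pi$. Poisson summation in the variable $L$ gives
\begin{equation}\label{poisson}
\nu:=\sum_{k\geq1}\frac{\delta_{\omega_k}}{\Ai'(-\omega_k)^2}=\sum_{N\in\Z}e^{-iNL(\omega)}\,d\omega .
\end{equation}
The measure $\nu$ has bounded mass on intervals of length one.

Let $\rho=\rho(\eta)\sim1$ be a smooth function on $\R^n$ with bounded derivatives, equal to $q(\eta)^{1/2}$ for $\frac14\leq|\eta|\leq2$. We rescale by setting
\[
\eps=h^{2/3},\quad\Lambda=\frac th,\quad\tau=\eps\Lambda,\quad X=\frac x\eps,\quad A=\frac a\eps,\quad z=\frac yt,\quad\phi_0(\eta)=z\cdot\eta+|\eta|^2.
\]
Note that $\Lambda>1$ and $\eps\tau^2=t^2$. For $\mu>0$, the Dirichlet operator $-\partial_x^2+\mu x$ on $\R_+$ has eigenvalues $\mu^{2/3}\omega_k$ and the orthonormal basis of eigenfunctions $\mu^{1/6}\Ai(\mu^{1/3}x-\omega_k)/\Ai'(-\omega_k)$. A Fourier transform in $y$, with $\mu=q(\eta/h)$, therefore yields
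\begin{gather}
u=(2\pi)^{-n}h^{-d}(h/t)^{n/2}\,h^{1/3}\,\G,\qquad\G=\Lambda^{n/2}\iint e^{i\Lambda\phi_0}F\,d\nu(\omega)\,d\eta,\label{defG}\\
F=\psi(|\eta|)\,\psi(|\eta|^2+\eps\rho^{4/3}\omega)\,\rho^{2/3}e^{i\tau\rho^{4/3}\omega}\,\Ai(\rho^{2/3}X-\omega)\,\Ai(\rho^{2/3}A-\omega).\notag
\end{gather}

\subsection{Decomposition into reflected waves}
Set
\[
B=\max(X,A),\qquad D=|X-A|,\qquad\gamma_0=C_1+\sqrt\tau,\qquad\alpha=\rho^{-2/3}\omega.
\]
Fix a smooth $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $\G_{\rm free}$ and $\G_{\rm low}$ be obtained from $\G$ by replacing $d\nu$ with $d\omega$ and with $\chi(\alpha/\gamma_0)(d\nu-d\omega)$, respectively. By \eqref{poisson}, what remains is the integral against $(1-\chi(\alpha/\gamma_0))\sum_{N\neq0}e^{-iNL}d\omega$. We split it further in two ways.

First, fix a smooth $\zeta$ such that $\zeta(s)=\frac23s^{3/2}$ for $s\geq1$ and $0\leq\zeta'(s)\leq\sqrt{s_+}$ everywhere. The Airy asymptotics give, for $\rho\sim1$,
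\[
\rho^{2/3}\Ai(-\rho^{2/3}s)=\sum_\pm e^{\pm i\rho\zeta(s)}m_\pm(s,\rho),\qquad|\partial_s^j\partial_\rho^km_\pm|\lesssim\langle s\rangle^{-1/4-j}\langle s_-\rangle^{-p},
\]
with $m_-=\overline{m_+}$ and $|m_\pm|^2=\frac\rho{4\pi}s^{-1/2}(1+O(s^{-3}))$ as $s\to+\infty$.

Second, take a partition of unity $\sum_J\chi_J(\alpha)=1$ subordinate to the following intervals $J$, each of which carries a scale $U$ and a weight $w$:
\begin{itemize}
\item \emph{outer} intervals $J=B+[U,4U]$, with $U=1,2,4,\dots$ and $w=(U(U+D))^{-1/4}$;
\item \emph{inner} intervals $J=B+[-l,2-l]$, with $l=0,1,2,\dots$, $U=1$ and $w=\langle l\rangle^{-4}$.
\end{itemize}
We may assume $\chi_J\geq0$ and $|\chi_J^{(j)}|\lesssim U^{-j}$. Observe that $\sum_Jw\lesssim1$. Let $\gamma=\max J$. Only intervals with $\gamma\geq\gamma_0$ and $\eps\gamma\lesssim1$ contribute, and we replace each of them by $J\cap[\gamma_0,\infty)$. Then $U\leq\gamma$, and $\gamma/4\leq\alpha\leq\gamma$ on $J$.

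We arrive at
\begin{equation}\label{dec}
\G=\G_{\rm free}+\G_{\rm low}+\sum_{N\neq0}\sum_J\sum_{\sigma\in\{\pm1\}^2}V,\qquad V=\Lambda^{n/2}\iint e^{i\Lambda\phi_0+i\Phi}\,e^{-iNr(\rho^{2/3}\alpha)}f\,d\alpha\,d\eta,
\end{equation}
where
\begin{gather*}
\Phi=\tau\alpha\rho^2+\rho\,g(\alpha),\qquad g(\alpha)=-\tfrac43N\alpha^{3/2}+\sigma_1\zeta(\alpha-X)+\sigma_2\zeta(\alpha-A),\\
f=\psi(|\eta|)\,\psi(|\eta|^2+\eps\alpha\rho^2)\,(1-\chi(\alpha/\gamma_0))\,\chi_J(\alpha)\,m_{\sigma_1}(\alpha-X,\rho)\,m_{\sigma_2}(\alpha-A,\rho).
\end{gather*}
On $J$ we have
\begin{gather}
|\partial_\alpha^j\partial_\eta^\beta f|\lesssim wU^{-j},\label{symb}\\
|g|\lesssim|N|\gamma^{3/2},\qquad|g^{(j)}|\lesssim|N|\sqrt\gamma\,U^{1-j}\quad(j\geq1),\qquad|g''|\lesssim U^{-1/2}+|N|\gamma^{-1/2}.\label{gbounds}
\end{gather}
When $|N|\lesssim\gamma^{3/2}$, the factor $e^{-iNr}$ can be included in $f$ without affecting \eqref{symb}.

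The terms $V$ fall into three classes. A term is \emph{transverse} if $N=\sigma_1=\sigma_2$ and $\gamma\geq C_0B$. Any other term is called \emph{tangential} if $\tau/C_1\leq N\sqrt\gamma\leq C_1\tau$, and \emph{non-stationary} if not.

\subsection{Oscillatory integrals}
Van der Corput's lemma \cite[VIII.1.2]{St} states that, if $S$ is real and $|S''|\geq\lambda$ on an interval, then on that interval
\begin{equation}\label{vdc}
\Big|\int e^{iS}b\Big|\lesssim\lambda^{-1/2}\Big(\sup|b|+\int|b'|\Big).
\end{equation}
The next three lemmas are standard. All phases in them are real.

\begin{lemma}\label{lemconv}
Assume that $\nabla^2\phi\gtrsim\mathrm{Id}$ on $\R^n$ and that the derivatives of $\phi$ of order at least two are bounded. Then, for $f\in C_0^\infty$ and $\Lambda\geq1$,
\[
\Lambda^{n/2}\Big|\int e^{i\Lambda\phi}f\,d\eta\Big|\lesssim\max_{|\beta|\leq d}\Lambda^{-|\beta|/2}\|\partial^\beta f\|_\infty.
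\]
\end{lemma}
\begin{proof}
Put $\eta=\eta_c+\Lambda^{-1/2}v$, where $\eta_c$ is the critical point. The new phase $\varphi(v)$ satisfies $|\nabla\varphi|\gtrsim|v|$, and its higher derivatives are bounded. Integrate by parts $d=n+1$ times with $(1+|\nabla\varphi|^2)^{-1}(1-i\nabla\varphi\cdot\nabla)$. Each step gains $\langle v\rangle^{-1}$.
\end{proof}

\begin{lemma}\label{lemred}
Let $f$ be supported in $|\eta|\leq2$ and satisfy \eqref{symb}. Let $|\partial_\alpha^j\partial_\eta^\beta\Phi|\lesssim t\Lambda U^{-j}$ on $J\times\R^n$. For $T_0$ small, $\Psi=\Lambda\phi_0+\Phi$ has a unique critical point $\eta_c(\alpha)$ in $\eta$. With $S(\alpha)=\Psi(\alpha,\eta_c(\alpha))$,
\[
\Lambda^{n/2}\int e^{i\Psi}f\,d\eta=e^{iS(\alpha)}b(\alpha),\qquad|b|+U|b'|\lesssim w.
\]
Moreover, with $H=\Lambda^{-1}\nabla_\eta^2\Psi(\alpha,\eta_c)$ and for bounded $z$,
\begin{equation}\label{lead}
b=(2\pi i)^{n/2}(\det H)^{-1/2}f(\alpha,\eta_c)+O(w/\Lambda).
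\end{equation}
\end{lemma}
\begin{proof}
We have $\nabla_\eta^2\Psi\geq\Lambda\,\mathrm{Id}$, so Lemma \ref{lemconv} bounds $b$. Since $S'=\Phi_\alpha(\alpha,\eta_c)$, the integral for $b'$ has amplitude $f_\alpha+i(\Phi_\alpha(\alpha,\eta)-\Phi_\alpha(\alpha,\eta_c))f$. By Taylor's formula, the difference equals $v\cdot\nabla_\eta\Psi$, where $v$ and its $\eta$-derivatives are $O(U^{-1})$. Integrate by parts once and use Lemma \ref{lemconv} again. Formula \eqref{lead} is the leading term of stationary phase \cite[Theorem 7.7.5]{Ho}.
\end{proof}

\begin{lemma}\label{lemns}
Let $f\in C_0^\infty(J\times\R^n)$ satisfy \eqref{symb}. Assume that, for some $\theta>0$ and on the support of $f$,
\[
|\Phi_\alpha|\gtrsim\theta,\qquad|\partial_\eta^\beta\Phi|\lesssim\theta\gamma,\qquad|\partial_\alpha^j\partial_\eta^\beta\Phi|\lesssim\theta U^{1-j}\quad(j\geq1).
\]
Then, for every $p$,
\[
\Lambda^{n/2}\Big|\iint e^{i\Lambda\phi_0+i\Phi}f\,d\alpha\,d\eta\Big|\lesssim wU\langle\theta U\rangle^{-p}\langle\theta\gamma\rangle^d.
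\]
\end{lemma}
\begin{proof}
If $\theta U\geq1$, integrate by parts $p$ times in $\alpha$. Then, for each $\alpha$, apply Lemma \ref{lemconv} with phase $\phi_0$, treating $e^{i\Phi}$ as part of the amplitude.
\end{proof}

\section{Dispersive estimates}

The upper bounds in Theorem \ref{main} follow from one inequality.

\begin{prop}\label{propG}
Uniformly in $X\geq0$, $A>0$ and $z\in\R^n$,
\[
|\G|\lesssim1+\tau^{-1/2}+\Big(\frac\tau{A+\gamma_0}\Big)^{1/2}+\Big(\frac{\min(A,\tau^2)}\tau\Big)^{1/4}.
\]
\end{prop}

Indeed, as $\gamma_0\geq\sqrt\tau$, the right-hand side is always $\lesssim\tau^{-1/2}+\tau^{1/4}$. It is $\lesssim(A/\tau)^{1/4}$ when $\sqrt A\leq\tau\leq A$, that is, when $\sqrt a\leq t\leq ah^{-1/3}$. Since
\[
h^{1/3}\tau^{-1/2}=(h/t)^{1/2},\qquad h^{1/3}\tau^{1/4}=(ht)^{1/4},\qquad h^{1/3}(A/\tau)^{1/4}=(ah/t)^{1/4},
\]
parts (1) and (2) follow from \eqref{defG}. We now bound each part of \eqref{dec}.

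\subsection{The free wave and the low modes}
The kernel of the propagator for a linear potential on the whole line is explicit \cite{AH}. As tempered distributions in $s$,
\[
\int e^{is\omega}\Ai(X-\omega)\Ai(A-\omega)\,d\omega=\frac{e^{i\frac\pi4\operatorname{sgn}s}}{\sqrt{4\pi|s|}}\exp i\Big(\frac{s^3}{12}+\frac{s(X+A)}2-\frac{(X-A)^2}{4s}\Big).
\]
(Inserting the two Airy integrals leaves a Gaussian integral.) Writing the second factor $\psi$ in $F$ by Fourier inversion, we get
\[
|\G_{\rm free}|\lesssim\Lambda^{n/2}\int\frac{|\widehat\psi(\Lambda'-\Lambda)|}{|\eps\Lambda'|^{1/2}}\Big|\int e^{i\Lambda z\cdot\eta+i\Lambda'(|\eta|^2+\frac{x+a}2q(\eta)+\frac{(h\Lambda')^2}{12}\rho^4)}\psi(|\eta|)\,d\eta\Big|\,d\Lambda'.
\]
If $|\Lambda'-\Lambda|\leq\Lambda/2$, then $h\Lambda'\leq2T_0$. Lemma \ref{lemconv}, with large parameter $\Lambda(1+x+a)$, bounds the inner integral by $C\Lambda^{-n/2}$. For the other $\Lambda'$ we bound it by a constant and use the rapid decay of $\widehat\psi$. Hence $|\G_{\rm free}|\lesssim\tau^{-1/2}$.

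For $\G_{\rm low}$, we treat the whole $\omega$-integral as an amplitude in Lemma \ref{lemconv}. Put $s_Y=\rho^{2/3}Y-\omega$ for $Y=X,A$. On the support of $\chi(\alpha/\gamma_0)$ we have $s_Y\geq-C\gamma_0$ and $Y+|\omega|\lesssim\gamma_0+(s_Y)_+$. Up to powers of $\langle(s_Y)_+\rangle$, which the Airy factors absorb, each $\eta$-derivative therefore costs at most a constant times
\[
\tau\gamma_0+\gamma_0^{3/2}\lesssim1+\tau^{3/2}\lesssim\Lambda^{1/2}.
\]
Lemma \ref{lemconv} gives
\[
|\G_{\rm low}|\lesssim\sup_\eta\int_{\alpha\leq2\gamma_0}\ \prod_{Y=X,A}\langle s_Y\rangle^{-1/4}\langle(s_Y)_+\rangle^{-2}\,(d\nu+d\omega).
\]
This is $O(\gamma_0^{1/2})$ by Cauchy--Schwarz. If $A\geq2\gamma_0$ it is $O(1)$, because then $s_A\geq0$. As $\gamma_0^2\lesssim1+\tau$, in both cases $|\G_{\rm low}|\lesssim1+(\tau/(A+\gamma_0))^{1/2}$.

\subsection{Non-stationary and transverse waves}\label{sectrans}
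For a term that is not transverse, we claim that
\begin{equation}\label{gprime}
\frac{\sqrt\alpha}{2C_0}\leq-\frac{g'}N\leq4\sqrt\alpha\quad\text{on }J.
\end{equation}
This follows from $0\leq\zeta'(\alpha-Y)\leq\sqrt\alpha$, unless $N=\sigma_1=\sigma_2$. In that case $B>\alpha/C_0$, so $-g'/N\geq\sqrt\alpha-\sqrt{(\alpha-B)_+}\geq\sqrt\alpha/(2C_0)$.

Consider a non-stationary term and put $\theta=\tau+|N|\sqrt\gamma$. For $C_1$ large, \eqref{gprime} gives $|\Phi_\alpha|=\rho|\tau\rho+g'|\gtrsim\theta$. This remains true for the phase $\Phi-Nr(\rho^{2/3}\alpha)$, since the correction is $O(|N|\gamma^{-5/2})$ and $\gamma\geq C_1$. By \eqref{gbounds}, Lemma \ref{lemns} applies to that phase. As $\gamma\leq\theta^2$, $|N|\leq\theta$ and $U\geq1$, it yields $|V|\lesssim wN^{-2}$. The non-stationary terms thus add up to $O(1)$.

For a transverse term, $J$ is outer, $U\sim\gamma$ and $w\sim\gamma^{-1/2}$. We include $e^{-iNr}$ in $f$. Here
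\[
g=-N\sum_{Y=X,A}\int_0^Y\sqrt{\alpha-s}\,ds,\qquad|g'|\sim B\gamma^{-1/2},\qquad|g^{(j)}|\lesssim B\gamma^{1/2-j}\quad(j\geq0),
\]
with constants independent of $C_0$. Unless $B\sim\tau\sqrt\gamma$, Lemma \ref{lemns} applies with $\theta=\tau+B\gamma^{-1/2}$ and gives $|V|\lesssim\sqrt\gamma/(1+\tau\gamma)$. The sum of these bounds over $J$ is $O(\tau^{-1/2})$.

There remain $O(1)$ intervals, on which $B\sim\tau\sqrt\gamma$. There we replace $\alpha$ by $\xi=\rho\sqrt\alpha\sim\sqrt\gamma$. The new amplitude has derivatives $\partial_\xi^j\partial_\eta^\beta$ of size $O(\gamma^{-j/2})$, and
\[
\Phi=\tau\xi^2-N(X+A)\xi+E,\qquad E=N\sum_{Y=X,A}\int_0^Y\big(\xi-\sqrt{\xi^2-\rho^2s}\,\big)\,ds.
\]
For $C_0$ large, $|\partial_\xi^j\partial_\eta^\beta E|\lesssim B^2\gamma^{-(1+j)/2}\lesssim t\Lambda\gamma^{-j/2}$, where we used $\eps\gamma\lesssim1$. Lemma \ref{lemred} applies to $E$, with variable $\xi$, scale $\sqrt\gamma$ and weight $1$. The second derivative of the resulting phase in $\xi$ is
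\[
2\tau+E_{\xi\xi}-\Lambda^{-1}H^{-1}\nabla_\eta E_\xi\cdot\nabla_\eta E_\xi=2\tau+O(\tau B/\gamma)+O(\tau^4/\Lambda).
\]
Since $B/\gamma\leq1/C_0$ and $\tau^3/\Lambda=t^2$, this is at least $\tau$. By \eqref{vdc}, $|V|\lesssim\tau^{-1/2}$. The transverse terms thus add up to $O(\tau^{-1/2})$.

\subsection{Tangential waves}\label{sectang}
Now $N\geq1$ and $N\sqrt\gamma\sim\tau$. Hence
\[
\gamma\lesssim\tau^2,\qquad\eps\gamma\lesssim t^2,\qquad\kappa:=\gamma/\tau\sim\sqrt\gamma/N.
\]
As $N\gamma^{-3/2}\sim\tau/\gamma^2\leq1$, we include $e^{-iNr}$ in $f$. By \eqref{gbounds}, $|\partial_\alpha^j\partial_\eta^\beta\Phi|\lesssim\tau\gamma U^{-j}\lesssim t^2\Lambda U^{-j}$, so Lemma \ref{lemred} gives
\begin{equation}\label{1d}
V=\int_Je^{iS(\alpha)}b(\alpha)\,d\alpha,\qquad|b|+U|b'|\lesssim w.
\end{equation}
The point $\eta_c$ is critical for $\phi_0+p_1\rho^2+p_2\rho$, where $(p_1,p_2)=(\eps\alpha,g/\Lambda)=O(\eps\gamma)$. By the implicit function theorem, it is a smooth function of $(p_1,p_2)$ whose derivatives are bounded uniformly in $z$. Put $\rho_c=\rho(\eta_c)$. From $|g'|+U|g''|\lesssim\tau$ we obtain
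\begin{equation}\label{rhoc}
|\rho_c-\rho(-z/2)|\lesssim\eps\gamma,\qquad|\rho_c'|\lesssim\eps,\qquad|\rho_c''|\lesssim\eps/U.
\end{equation}
Since $\eta_c$ is critical,
\begin{equation}\label{Sder}
S'=\rho_c(\tau\rho_c+g'),\qquad S''=\rho_cg''+\rho_c'(2\tau\rho_c+g').
\end{equation}
In particular $|S''|\lesssim U^{-1/2}+\kappa^{-1}$. One integration by parts in \eqref{1d} then shows that
\begin{equation}\label{ibp}
|V|\lesssim w/\mu\qquad\text{whenever }|S'|\gtrsim\mu\gtrsim\sqrt U+U/\kappa\text{ on }J.
\end{equation}
The following estimate is proved in Section \ref{secproof}.

\begin{prop}\label{propV}
For a tangential term on an outer interval, $|V|\lesssim w(U\kappa)^{1/3}$. If moreover $U\geq C_2\kappa^2$, then $|V|\lesssim w\kappa^{1/2}$.
\end{prop}

We first count the values of $N$ that matter. Put $W=\sqrt\gamma+U/\kappa$. Since $\tau\eps\gamma\lesssim\sqrt\gamma$, \eqref{rhoc} and \eqref{Sder} give
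\[
S'/\rho_c=\mu_N+O(W),\qquad\mu_N:=\tau\rho(-z/2)-2N\sqrt\gamma.
\]
Call $N$ \emph{far} if $|\mu_N|\geq C_2W$, and \emph{near} otherwise. The $O(\tau)$ numbers $\mu_N$ are spaced $2\sqrt\gamma$ apart. By \eqref{ibp}, the far terms on $J$ therefore contribute at most $Cw\gamma^{-1/2}\log(2+\tau)\lesssim w$, because $\gamma\geq\sqrt\tau$. Their sum over $J$ is $O(1)$. The number of near terms on $J$ is
\begin{equation}\label{count}
O(W/\sqrt\gamma)=O(1+\tau U\gamma^{-3/2}).
\end{equation}
We sum the near terms in three cases.

\smallskip
\emph{Inner intervals.} We use $|V|\lesssim w$ and $\gamma\gtrsim(B+\gamma_0)/\langle l\rangle$. The total is at most a constant times
\[
1+\tau(B+\gamma_0)^{-3/2}\leq1+\big(\tau/(A+\gamma_0)\big)^{1/2}.
\]

\emph{Outer intervals with $U\geq C_2\kappa^2$.} We use Proposition \ref{propV}, \eqref{count} and $w\leq U^{-1/2}$. As $\gamma\gtrsim U+A+\gamma_0$, the total is at most a constant times
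\[
\sum_U\Big(\frac\kappa U\Big)^{1/2}(1+\tau U\gamma^{-3/2})\lesssim\sum_U\Big(U^{-1/4}+\frac{(\tau U)^{1/2}}{U+A+\gamma_0}\Big)\lesssim1+\Big(\frac\tau{A+\gamma_0}\Big)^{1/2}.
\]

\emph{Outer intervals with $U<C_2\kappa^2$.} Here $\tau U\gamma^{-3/2}=(U/\kappa^2)^{1/2}(U/\gamma)^{1/2}\lesssim1$, so each interval has $O(1)$ near terms. Fix any $\delta\in(0,\frac18]$. If $U+D\geq\delta\gamma$, then $w\lesssim(U\gamma)^{-1/4}$, and Proposition \ref{propV} gives
\[
|V|\lesssim(U\gamma)^{1/12}\tau^{-1/3}\lesssim(U/\tau^2)^{1/12}.
\]
The sum over dyadic $U\lesssim\tau^2$ is $O(1)$. If $U+D<\delta\gamma$, then $A\leq\gamma\leq A+D+4U$ shows that $\gamma\sim A$, and so $A\lesssim\tau^2$. The trivial bound $|V|\lesssim wU$ and Proposition \ref{propV} give
\begin{equation}\label{quarter}
|V|\lesssim\min\big(U^{1/2},\,U^{-1/6}(A/\tau)^{1/3}\big).
\end{equation}
The two bounds meet at $U=(A/\tau)^{1/2}$, and their sum over dyadic $U$ is $O((A/\tau)^{1/4})$. This proves Proposition \ref{propG}.\qed

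\subsection{Optimality}
We prove part (3) of Theorem \ref{main}. Put $\kappa_*=A/\tau=a/(th^{1/3})$ and $\rho_*=\rho(\eta_*)$, so that $\tau\rho_*=2N_*\sqrt A$. We must show that $\sup|\G|\gtrsim\kappa_*^{1/4}$ when $\kappa_*$ is large. From $\tau\geq\sqrt A$ we get $A\geq\kappa_*^2$ and $\Lambda\geq\tau\geq\kappa_*$. Take $X=A$, and choose $z$ so that $\eta_*$ is the critical point of $\phi_0+p_1\rho^2+p_2\rho$ for
\begin{equation}\label{pstar}
(p_1,p_2)=\big(\eps A,\,-\tfrac43N_*A^{3/2}/\Lambda\big).
\end{equation}

Fix a large $R$, and call an outer interval \emph{central} if $R^{-1}\leq U/\sqrt{\kappa_*}\leq R$. By the preceding estimates, and \eqref{quarter} in particular, everything except the near tangential terms on central intervals contributes
\begin{equation}\label{rest}
O(1+R^{-1/6}\kappa_*^{1/4}),
\end{equation}
with a constant independent of $R$. Below, $o(1)$ refers to $\kappa_*\to\infty$ with $R$ fixed, uniformly in the other parameters. On a central interval we have $U/A=o(1)$, $U/\kappa_*=o(1)$, $\kappa\sim\kappa_*$ and $\chi(\alpha/\gamma_0)=0$. By \eqref{count}, it has $O(1)$ near terms.

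For such a term, $\rho_c$ is a Lipschitz function of $(\eps\alpha,g/\Lambda)$ that equals $\rho_*$ at \eqref{pstar}. Hence $\tau|\rho_c-\rho_*|\lesssim\eps\tau U+\eps|N-N_*|A^{3/2}$. As $\eps A=a$, \eqref{Sder} becomes
\[
S'/\rho_c=-2(N-N_*)\sqrt A\,(1+O(a))+(\sigma_1+\sigma_2)\sqrt{\alpha-A}+O(U/\kappa_*).
\]
Thus $|S'|\gtrsim\sqrt U$ unless $N=N_*$ and $\sigma_1=-\sigma_2$. By \eqref{ibp}, all the other terms add up to $O(1)$.

On each central interval we are left with the two terms $N=N_*$, $\sigma=\pm(1,-1)$. They are equal. They are tangential because $N_*\sqrt\gamma\sim\tau\rho_*$, and near because $S'=o(1)$. For them $g=-\frac43N_*\alpha^{3/2}$, so $S$ does not depend on $J$ and is smooth up to $\alpha=A$. From \eqref{Sder} and $|\rho_c''|\lesssim\eps/A$ we find, for $A\leq\alpha\leq2A$,
\[
S'(A)=0,\qquad S''(A)=-2\lambda/\kappa_*,\quad\lambda=\tfrac14\rho_*^2+O(a)\sim1,\qquad|S'''|\lesssim(\kappa_*A)^{-1}.
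\]
With $\alpha=A+\sqrt{\kappa_*}\,v$, we thus have $S=S(A)-\lambda v^2+o(1)$ on the central intervals. There we also have $\eta_c=\eta_*+o(1)$, $\eps\alpha=a+o(1)$ and $N_*(r-\frac\pi2)=O(\tau/A^2)=o(1)$. So \eqref{lead} and the asymptotics of $|m_\pm|^2$ give
\[
b(\alpha)=\big(c_*\chi_J(\alpha)+o(1)\big)(\alpha-A)^{-1/2},
\]
where $c_*$ does not depend on $\alpha$ or $J$, and
\[
|c_*|\sim\psi(|\eta_*|)\,\psi(|\eta_*|^2+a\rho_*^2)\gtrsim c_0
\]
if $a_0$ is small. The sum of the remaining terms is therefore
\[
2c_*e^{iS(A)}\kappa_*^{1/4}\Big(\int_0^\infty\vartheta(v)\,v^{-1/2}e^{-i\lambda v^2}dv+o(1)\Big),\qquad\vartheta(v)=\sum_{J\text{ central}}\chi_J(A+\sqrt{\kappa_*}\,v).
\]
The function $\vartheta$ equals $1$ on $[4/R,R]$ and has variation $O(1)$. Bounding the part $v\leq4/R$ trivially and integrating by parts for $v\geq R$, we see that the integral differs by $O(R^{-1/2})$ from
\[
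\int_0^\infty v^{-1/2}e^{-i\lambda v^2}dv=\tfrac12\Gamma(\tfrac14)\,e^{-i\pi/8}\lambda^{-1/4}.
\]
Together with \eqref{rest}, this gives $|\G|\geq(c'c_0-CR^{-1/6}-o(1))\kappa_*^{1/4}$ for some $c'>0$. Choosing first $R$ and then $\kappa_*$ large proves part (3).\qed

\begin{rmq}\label{rmqfalse}
We justify the claim made in Remark \ref{rmqrange}. Let $q(\eta)=|\eta|^2$, $A\geq1$ and $\sqrt A<\tau\leq\frac54\sqrt A$. The proof of Proposition \ref{propG} bounds by $O(1)$ everything except the tangential terms on outer intervals with $U+D<\delta\gamma$. For these, $N\sim1$, and $\tau\rho\leq\frac{15}8\sqrt A\leq\frac{15}8\sqrt\alpha$ on the support of $f$. Hence
\[
\tau\rho+g'\leq-\tfrac18\sqrt\alpha+4\sqrt{\delta\gamma}.
\]
For small $\delta$, Lemma \ref{lemns} applies with $\theta=\sqrt\gamma$, and these terms also add up to $O(1)$. So $\G=O(1)$, whereas $(A/\tau)^{1/4}\to\infty$ as $h\to0$ with $a$ and $t$ fixed.
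\end{rmq}

\section{Proof of Proposition \ref{propV}}\label{secproof}

Consider a tangential term on an outer interval $J$. There $\zeta(s)=\frac23s^{3/2}$ in both factors, so
\[
2\sqrt\alpha\,g''=Q-2N,\qquad Q(\alpha)=\sigma_1(1-X/\alpha)^{-1/2}+\sigma_2(1-A/\alpha)^{-1/2}.
\]

\begin{lemma}\label{lemmono}
At every point of $J$ where $Q\geq3N/2$, we have $-Q'\gtrsim N/U$.
\end{lemma}
\begin{proof}
Let $P_1=(1-B/\alpha)^{-1/2}$ and $P_2=(1-\min(X,A)/\alpha)^{-1/2}$. Then $P_1\geq P_2\geq1$ and $-2\alpha P_j'=P_j^3-P_j$. As $Q>0$, we have $Q=P_1\pm P_2$. If $Q=P_1-P_2$, then
\[
-2\alpha Q'=Q\,(P_1^2+P_1P_2+P_2^2-1)\geq QP_1^2.
\]
If $Q=P_1+P_2$, then
\[
-2\alpha Q'\geq P_1^3-P_1=P_1^3\,B/\alpha\geq\tfrac12QP_1^2\,B/\alpha.
\]
In this second case $B/\alpha\gtrsim1$. For $N=1$, this holds because the term is not transverse. For $N\geq2$, we have $P_1\geq3/2$, so $B/\alpha\geq5/9$. In both cases we conclude from $P_1^2/\alpha=1/(\alpha-B)\sim1/U$.
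\end{proof}

By \eqref{Sder},
\[
K:=\frac{2\sqrt\alpha}{\rho_c}\,S''=Q-2N+e,\qquad e=2\sqrt\alpha\,\frac{\rho_c'}{\rho_c}\,(2\tau\rho_c+g').
\]
Using \eqref{rhoc} and $|g'|+U|g''|\lesssim\tau$, we get $|e|+U|e'|\lesssim\sqrt\gamma\,\eps\tau\lesssim t^2$. For $T_0$ small, Lemma \ref{lemmono} therefore implies
\[
-K'\gtrsim N/U\qquad\text{wherever }|K|\leq N/4.
\]
In particular, $K$ can cross each level in $[-N/4,N/4]$ only downwards, hence at most once.

It follows that, for $0<\lambda\leq\frac14$, the set $\{|K|<\lambda N\}$ is an interval, possibly empty, of length $O(\lambda U)$. Its complement in $J$ consists of at most two intervals, on which $|S''|\gtrsim\lambda N/\sqrt\gamma\sim\lambda/\kappa$. By \eqref{1d} and \eqref{vdc},
\[
|V|\lesssim w\big(\lambda U+(\kappa/\lambda)^{1/2}\big).
\]
If $\kappa\leq U^2$, the choice $\lambda=\frac14(\kappa/U^2)^{1/3}$ gives $|V|\lesssim w(U\kappa)^{1/3}$. If $\kappa>U^2$, the same estimate follows from $|V|\lesssim wU$.

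Finally, let $U\geq C_2\kappa^2$. Then $|Q|\leq2(\gamma/U)^{1/2}\leq2C_2^{-1/2}\tau/\sqrt\gamma\leq N$ for $C_2$ large. Thus $K\leq-N/2$ and $|S''|\gtrsim1/\kappa$ on all of $J$, and \eqref{vdc} gives $|V|\lesssim w\kappa^{1/2}$. This proves Proposition \ref{propV} and completes the proof of Theorem \ref{main}.\qed

\end{document}
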